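\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathscr{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\VIC}{\mathrm{VIC}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\cl}[1]{\langle #1 \rangle}

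\title[Irreducible sheaves on modular atomic sites]{Irreducible sheaves of modules on atomic sites with modular algebraic closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Atomic sites, irreducible sheaves, oligomorphic groups, modular lattices, classical groups, local cohomology}

\begin{document}

\begin{abstract}
We study sheaves of modules on the atomic site of an oligomorphic group whose lattice of algebraically closed sets is modular. Examples include the infinite classical groups over finite fields and the automorphism groups of all smoothly approximable structures. Such a group determines a finite set of primes, the characteristics of its projective geometries. We prove that all finitely generated sheaves over a field have finite length if and only if the characteristic of the field is not one of these primes. In that case we classify the irreducible sheaves. We also prove local noetherianity over every noetherian ring in which these primes are invertible. As applications, we determine the injective sheaves for amenable groups in characteristic zero, and show that finitely generated $\VIC$-modules and $\SI$-modules have finite local cohomology in non-defining characteristic.
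\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Artin \cite[III.9]{MM}, discrete representations of a topological group are sheaves of modules on an orbit category with the atomic topology. Di, Li and Liang \cite{DLL} show that, for the EI categories of type $\mathbb{N}$ which they study, the sheaf theory of an arbitrary Grothendieck topology reduces to presheaves and to the atomic case. They point out in \cite[Section 6]{DLL} that the classification of sheaves in the atomic case remains a hard problem. Their main examples are $\FI$ and $\VI$. For these categories the irreducible sheaves were found by Sam--Snowden \cite{SS} and Nagpal \cite{Nag2}, with the restriction for $\VI$ that the characteristic is not the defining one; see also \cite{DLLX, Gan}. The goal of this paper is to derive such a classification from a single hypothesis, the modular law, and to determine exactly which characteristics must be excluded.

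Let $G$ be a closed permutation group on a countable set $\Omega$. Suppose that $G$ is \textit{oligomorphic}, that is, it has finitely many orbits on each $\Omega^n$. For a commutative ring $k$, let $\Sh(G, k)$ be the category of sheaves of $k$-modules on the atomic site of $G$. The commensurability classes of open subgroups, ordered by reverse inclusion, form a lattice $\LL$. In model theoretic terms, $\LL$ is the lattice of algebraic closures of finite subsets of $\Omega^{\mathrm{eq}}$. We call $G$ \textit{modular} if $\LL$ is a modular lattice.

The class of modular groups is large. It contains the infinite linear, symplectic, unitary and orthogonal groups over finite fields, and the automorphism groups of free modules of countable rank over finite rings. More generally, it contains the automorphism group of every $\omega$-categorical $\omega$-stable structure and of every smoothly approximable structure; see Example \ref{examples}.

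For a modular group $G$, let $\pi(G)$ be the set of primes $p$ such that some interval of length two in $\LL$ has exactly $p^e + 1$ intermediate elements, with $e \geqslant 1$. This set is finite (Lemma \ref{finitely many primes}). For a classical group it consists of the defining characteristic.

\begin{theorem}[Theorems \ref{noetherian} and \ref{finite length}] \label{Theorem 1}
Let $G$ be a modular oligomorphic group. For a field $k$, the following statements are equivalent:
\begin{enumerate}
\item every finitely generated object of $\Sh(G, k)$ has finite length;
\item the permutation module $k\Omega^n$ has finite length for every $n$;
\item the characteristic of $k$ does not belong to $\pi(G)$.
\end{enumerate}
Moreover, $\Sh(G, k)$ is locally noetherian for every commutative noetherian ring $k$ in which the primes of $\pi(G)$ are invertible.
\end{theorem}

For $A \in \LL$, let $G_A$ be its stabilizer. If $\rho$ is a finite dimensional discrete representation of $G_A$ (which is a representation of a finite quotient), put $I(A, \rho) = kG \otimes_{kG_A} \rho$. The next result reduces the classification of irreducible sheaves to the representation theory of finite groups.

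\begin{theorem}[Theorem \ref{classification}] \label{Theorem 2}
Let $G$ be a modular oligomorphic group, and $k$ a field whose characteristic is not in $\pi(G)$. If $\rho$ is irreducible, then $I(A, \rho)$ has an irreducible socle $L(A, \rho)$. The rule $(A, \rho) \mapsto L(A, \rho)$ is a bijection from the conjugacy classes of such pairs to the isomorphism classes of irreducible sheaves. All other composition factors of $I(A, \rho)$ have the form $L(B, \sigma)$ with $B < A$.
\end{theorem}

\begin{remark}
Chain conditions for $k\Omega^n$ were studied by Camina--Evans \cite{CE} and by Boja\'nczyk--Fijalkow--Klin--Moerman \cite{BFKM}; see \cite{Ev} for a recent account. The closest results are the following.
\begin{itemize}
\item For the general linear group over a finite field, finite length and the classification are due to Nagpal \cite{Nag1, Nag2}, with a second proof by Ganapathy \cite{Gan}. For the failure of finite length in the defining characteristic, see \cite{AZ, BFKM}.
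\item Yang--Boja\'nczyk--Klin \cite{YBK} prove finite length in characteristic zero for structures approximated by finite substructures with few orbits. They also treat binary free amalgamation classes over any field.
\item Tsankov \cite{Ts} classifies the irreducible unitary representations of an oligomorphic group by pairs of the same kind.
\end{itemize}
Our theorems need no finite approximation and no well-quasi-order. Their main content is the case $\pi(G) \neq \varnothing$. To our knowledge, the statements on finite length and irreducible sheaves are new in positive characteristic already for the symplectic group.
\end{remark}

The proofs follow the pattern of Harish-Chandra theory. Induction from $G_A$ to $G$ has a \textit{left} adjoint $\Delta_A$, and we call a sheaf \textit{cuspidal} if it is killed by $\Delta_A$ for all $A \neq 0$.

\begin{theorem}[Theorems \ref{exactness} and \ref{cuspidal}] \label{Theorem 3}
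Let $G$ be a modular oligomorphic group, and $k$ a commutative ring. Then every $\Delta_A$ is exact. If the primes of $\pi(G)$ are invertible in $k$, then every vector of a cuspidal sheaf has a finite $G$-orbit.
\end{theorem}

\begin{remark}
The functors $\Delta_A$ replace the derivative functors of \cite{CEFN, Nag1}, whose definitions use direct sums of objects. The alternating sums in Lemma \ref{doubling} are related to the cogs of \cite{BFKM, YBK}. The elimination of terms by repeated differences in Lemma \ref{independence} is a familiar device from additive combinatorics. The induction in Theorem \ref{noetherian} is similar in spirit to the proof in \cite{FLS} that finite functors have resolutions of finite type.
\end{remark}

We give two applications. The first extends the self-injectivity of $\FI$ and $\VI$ \cite{GL, SS}, which underlies \cite[Theorem 1.8]{DLL}. The second extends Nagpal's finiteness theorem for local cohomology \cite{Nag1} from $\VI$ to the categories $\VIC$ and $\SI$ of Putman--Sam \cite{PS}. Let $\mathcal{T}$ denote the torsion functor of the atomic topology.

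\begin{corollary}[Propositions \ref{injectives} and \ref{classical}]
The following statements hold.
\begin{enumerate}
\item If $G$ is modular and amenable and $k$ is a field of characteristic $0$, then the indecomposable injective sheaves are the $I(A, \rho)$ with $\rho$ irreducible, and finitely generated sheaves have finite injective dimension.
\item Let $\C$ be $\VIC$ or $\SI$ over $\F_q$, and $k$ a commutative noetherian ring in which $q$ is invertible. For a finitely generated $\C$-module $N$, each $\mathrm{R}^i \mathcal{T}(N)$ is finitely generated, and it vanishes for $i \gg 0$.
\end{enumerate}
\end{corollary}

We do not classify irreducible sheaves when the characteristic belongs to $\pi(G)$.

Section 2 collects facts about $\LL$ and its projective geometries. Sections 3 and 4 prove the two assertions of Theorem \ref{Theorem 3}. Theorems \ref{Theorem 1} and \ref{Theorem 2} are deduced in Section 5, and Section 6 contains the applications.

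\section{Preliminaries}

In this section $G$ is an oligomorphic group and $k$ is a commutative ring. All actions on sets and modules are assumed to have open stabilizers.

\subsection{Sheaves and discrete modules}

We identify $\Sh(G, k)$ with the category of $kG$-modules with open stabilizers, and call its objects \textit{$G$-modules}. It is a Grothendieck category, generated by the modules $k[G/U]$ with $U$ open. Each $k[G/U]$ is a quotient of a direct summand of some $k\Omega^n$.

Any two open subgroups have finitely many double cosets. Hence an open subgroup $U$ is again oligomorphic, it lies in only finitely many subgroups of $G$, and finitely generated $G$-modules are finitely generated over $U$. The $U$-sets with finitely many orbits are closed under finite limits, so the topos of $U$-sets is coherent. Cohomology of a coherent topos commutes with filtered colimits \cite[VI.5]{AGV}, which gives:

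\begin{lemma} \label{coherent}
The functors $H^i(U, -) = \Ext^i_G(k[G/U], -)$ commute with filtered colimits.
\end{lemma}

\subsection{Supports}

For an element $a$ of a $G$-set, let $\supp a \in \LL$ be the commensurability class of its stabilizer $G_a$. Thus $\supp a \leqslant \supp b$ if and only if the orbit $G_b\, a$ is finite. The least element $0$ of $\LL$ is the support of any element with finite $G$-orbit, and $\supp (a, b) = \supp a \vee \supp b$. Equivariant maps do not increase supports. In particular, $\supp(v + w) \leqslant \supp v \vee \supp w$ in a $G$-module.

The group $G$ acts on $\LL$ by conjugation. The next lemma is standard (compare \cite{EH, Ts}), and we include a proof.

\begin{lemma} \label{supports}
Let $A, B \in \LL$.
\begin{enumerate}
\item If $\supp a = A$, then $G_a$ has finite index in $G_A$. Hence $\supp A = A$.
\item For each element $t$ of a $G$-set there is $g \in G_t$ such that every common lower bound of $gA$ and $B$ is below $\supp t$.
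\item The interval $[0, A]$ is finite. Hence $\LL$ is a lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G_a$ has finitely many orbits on a transitive $G$-set $X$. So only finitely many elements of $X$ have support below $\supp a$. Taking $X = Ga$ gives (1).

(2): Suppose that each $g \in G_t$ admits a bad element, namely a common lower bound of $gA$ and $B$ which is not below $\supp t$. Whether a given $G$-orbit in $\LL$ contains a bad element depends only on the double coset $(G_t \cap G_B) g (G_t \cap G_A)$. So some finite union $X$ of orbits contains a bad element for every $g$. The elements of $X$ which are below $A$ and not below $\supp t$ form a finite set, and their $G_t$-orbits are infinite. By Neumann's lemma, some $g \in G_t$ moves this set off the finite set $X \cap [0, B]$. This is a contradiction.

(3): By (2), each $C \leqslant A$ is the greatest lower bound of $A$ and some $gA$. The $G_A$-orbit of $C$ is finite, and it is determined by the double coset $G_A g G_A$.
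\end{proof}

If $U$ is an open subgroup of class $C$, for instance $U = G_C$, then the lattice of $U$ is $\LL_{\geqslant C}$. The support of $a$ relative to $U$ is $\supp a \vee C$. In particular, open subgroups of modular groups are modular.

\begin{example} \label{examples}
Suppose that any two algebraically closed sets in $\Omega^{\mathrm{eq}}$ are independent over their intersection, in the sense of forking in a simple theory. For $A \leqslant C$, the sets $A \vee B$ and $C$ are then independent over $A \vee (B \wedge C)$. So $(A \vee B) \wedge C = A \vee (B \wedge C)$, and $G$ is modular. The hypothesis holds for all $\omega$-categorical $\omega$-stable structures \cite{CHL}, and for all smoothly approximable structures \cite[Chapter 5]{CH}.
\end{example}

\textbf{Convention: From now on $G$ is modular.} We write $h(A)$ for the length of a maximal chain in $[0, A]$.

\subsection{Projective geometries}

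Fix $C \in \LL$. An element covering $C$ is called an \textit{atom over $C$}, or just an \textit{atom} if $C = 0$. Call two atoms over $C$ equivalent if they are equal or their join lies above a third one. We use the following classical facts on modular lattices \cite[Chapter IV]{Bir}. This is an equivalence relation, and each class $\Pi$ is an irreducible projective space. The classes are \textit{independent}: a join of atoms in $\Pi$ meets a join of atoms outside $\Pi$ in $C$.

A class $\Pi$ with more than one element is called a \textit{geometry over $C$}. It has infinite dimension, because Lemma \ref{supports}(2) moves a line through $P \in \Pi$ out of any finite dimensional subspace while fixing $C$ and $P$. Its lines are finite. By the theorems of Veblen--Young and Wedderburn, $\Pi$ is the projective space of a vector space $E$ over a finite field $\F$. We obtain a lattice embedding $T \mapsto \cl{T}$ of the finite subspaces of $E$ into $\LL_{\geqslant C}$, with $\cl{0} = C$.

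For $P \in \Pi$, the characteristic of $\F$ is called the \textit{type} of the cover $C < P$. If $P$ is alone in its class, the cover has no type. Thus $\pi(G)$ is the set of all types.

Let $T \subseteq E$ be a finite subspace of dimension at least two, and $x \in E \setminus T$. Suppose that $g \in G_C$ fixes every point of $\Pi$ below $\cl{T}$. By the fundamental theorem of projective geometry, $g$ acts on $\Pi$ by a semilinear bijection of $E$. Since $\dim T \geqslant 2$, this map is linear and scalar on $T$. We always normalize it to be the identity on $T$. We call $g$ a \textit{shear} for $(T, x)$ if moreover $gx = x + u$ with $u \notin T + \F x$.

\begin{lemma} \label{shears}
If $\supp t \leqslant \cl{T}$, then there is a shear for $(T, x)$ fixing $t$.
\end{lemma}

\begin{proof}
Adjoin to $t$ the element $C$ and all points below $\cl{T}$. Now apply Lemma \ref{supports}(2) with $A = B = \cl{T + \F x}$.
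\end{proof}

This construction can be iterated. Choose successively a shear $g_i$ for $(T_i, x)$, where
\[
T_i = T + \F u_1 + \dots + \F u_{i-1}, \qquad u_i = g_i x - x.
\]
At step $i$ we may require $g_i$ to fix finitely many elements with support below $\cl{T_i}$. We call $g_1, \dots, g_n$ a \textit{cube} for $(T, x)$. The vectors $x, u_1, \dots, u_n$ are linearly independent modulo $T$. For $J = \{i_1 < \dots < i_r\}$ put $g_J = g_{i_r} \cdots g_{i_1}$ and $u_J = \sum_{i \in J} u_i$. Then
\begin{equation} \label{cube}
g_J\, x = x + u_J.
\end{equation}

\begin{lemma} \label{finitely many primes}
Every prime in $\pi(G)$ is the type of a cover in $[0, \supp \omega]$ for some $\omega \in \Omega$. In particular, $\pi(G)$ is finite.
\end{lemma}

\begin{proof}
Let $C < P$ be a cover, let $C' \geqslant C$ satisfy $P \not\leqslant C'$, and put $P' = P \vee C'$. We claim that the perspective covers $C < P$ and $C' < P'$ have the same type, or both have none.

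Let $\ell$ be a line through $P$ in a geometry over $C$. By Lemma \ref{supports}(2) we may assume $\ell \wedge P' = P$. Then $\ell \wedge C' = C$, so $[C, \ell] \cong [C', \ell \vee C']$, and the types agree. Conversely, suppose that $P' = \cl{\F x}$ lies in a geometry over $C'$. Take a cube $g_1, \dots, g_n$ for some $(T, x)$, fixing $C$. The $2^n$ atoms $g_J P$ over $C$ are distinct by (\ref{cube}), and their join has height at most $n + 1 + h(\cl{T})$. For large $n$ they are not independent, so $C < P$ has a type.

Every cover lies in an interval $[0, A_1 \vee \dots \vee A_r]$ with $A_i = \supp \omega_i$ and $\omega_i \in \Omega$. This interval has a maximal chain whose covers are perspective to covers in the $[0, A_i]$. The Jordan--H\"older theorem for modular lattices finishes the proof.
\end{proof}

\section{The left adjoint of induction}

In this section $k$ is an arbitrary commutative ring. We construct the functors $\Delta_A$ and prove that they are exact.

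\subsection{Definition and formal properties}

\begin{definition}
Let $V$ be a $G$-module and $A \in \LL$. A vector $v$ \textit{avoids} $A$ if $A \not\leqslant \supp v$. Let $K_A(V)$ be the span of the vectors avoiding $A$, and let $\Delta_A V = V / K_A(V)$, which is a $G_A$-module. We say that $V$ is \textit{cuspidal} if $\Delta_P V = 0$ for every atom $P$.
\end{definition}

If $A \leqslant B$, then $\Delta_B V$ is a quotient of $\Delta_A V$. So this agrees with the definition in the introduction.

For a $G_A$-module $M$, write $\Ind_A M = \bigoplus_{g \in G/G_A} gM$. We call $M$ \textit{small} if it is finitely generated over $k$. In that case an open normal subgroup of finite index acts trivially on $M$, and we call $I(A, M) = \Ind_A M$ a \textit{standard module}.

\begin{lemma} \label{lifting}
Let $V \to W$ be a surjection of $G$-modules. If $w \in W$ avoids $A$, then it has a preimage avoiding $A$.
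\end{lemma}

\begin{proof}
Take any preimage $v$, and choose $g \in G_w$ with $\supp(gv) \wedge A \leqslant \supp w$. Then $gv$ is as required.
\end{proof}

\begin{proposition} \label{formal}
Let $A, B \in \LL$.
\begin{enumerate}
\item The functor $\Delta_A$ is left adjoint to $\Ind_A$.
\item If $A \leqslant B$, then $\Delta_B V = \Delta_B(\Delta_A V)$ as quotients of $V$, where the outer functor on the right is formed for the group $G_A$.
\item For a small $G_A$-module $M$, one has $\Delta_B I(A, M) = \bigoplus_{gA \geqslant B} gM$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): A map $V \to \Ind_A M$ amounts to a $G_A$-map $\phi: V \to M$ such that, for each $v$, one has $\phi(g^{-1}v) = 0$ for almost all cosets $gG_A$. If $v$ avoids $A$, then $G_v$ meets infinitely many cosets, so this condition forces $\phi(v) = 0$. Conversely, if $\phi$ kills $K_A(V)$, then $\phi(g^{-1}v) \neq 0$ implies $gA \leqslant \supp v$. This holds for only finitely many cosets.

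(2): Suppose that $v$ avoids $B$. Either $v$ avoids $A$, or its support relative to $G_A$ is $\supp v$. In both cases its image lies in $K_B(\Delta_A V)$. Conversely, Lemma \ref{lifting} for $G_A$ shows that a vector of $\Delta_A V$ avoiding $B$ has a preimage avoiding $B$.

(3): Vectors in $gM$ have support below $gA$, so they avoid $B$ unless $gA \geqslant B$. On the other hand, the stabilizer of a vector permutes its finitely many nonzero components. So a vector with a nonzero component in $gM$ has support above $gA$.
\end{proof}

\subsection{Exactness}

A sum of vectors avoiding an atom need not avoid it. The following lemma, in which the modular law is essential, overcomes this difficulty.

\begin{lemma} \label{doubling}
Let $P$ be an atom, $B \geqslant P$, and $v \in K_P(V)$. Then $v$ is an integral linear combination of translates $\gamma v$, where each $\gamma \in G$ satisfies
\begin{equation} \label{good}
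P \not\leqslant \gamma B \qquad \text{and} \qquad \gamma Y \wedge B \leqslant Y \ \text{ for all } Y \leqslant B.
\end{equation}
\end{lemma}

\begin{proof}
Write $v = w_1 + \dots + w_m$ with each $w_i$ avoiding $P$. We use induction on $m$, for all $B$ at once. The case $m = 0$ is trivial.

Let $D$ be the join of $B$ and all $\supp w_i$, and put $S = \supp w_m$. By Lemma \ref{supports} there is $g \in G$ which fixes $w_m$ and every element of $[0, S]$, and satisfies $gD \wedge D = S$. For $Y \leqslant D$ we have $gY \wedge D = gY \wedge S = Y \wedge S$. Since $P \not\leqslant S$, it follows that $g$ satisfies (\ref{good}). The modular law also gives
\[
(Y \vee gY) \wedge D = Y \vee (gY \wedge D) = Y.
\]
Taking $Y = \supp w_i$, we see that $w_i - gw_i$ avoids $P$.

Thus $v' = v - gv$ is a sum of $m - 1$ vectors avoiding $P$. By induction, $v' = \sum \pm \gamma v'$, where each $\gamma$ satisfies (\ref{good}) for $B' = B \vee gB$. Hence
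\[
v = gv + \sum \pm (\gamma v - \gamma g v).
\]
Each $\gamma$ satisfies (\ref{good}) for $B$. So does $\gamma g$, because $\gamma g B \leqslant \gamma B'$ and
\[
\gamma g Y \wedge B = (\gamma g Y \wedge B') \wedge B \leqslant gY \wedge B \leqslant Y
\]
for $Y \leqslant B$.
\end{proof}

\begin{theorem} \label{exactness}
The functor $\Delta_A$ is exact for every $A \in \LL$. Consequently,
\begin{equation} \label{ext}
\Ext^i_G(V, \Ind_A M) \cong \Ext^i_{G_A}(\Delta_A V, M) \qquad (i \geqslant 0).
\end{equation}
\end{theorem}

\begin{proof}
Let $P$ be an atom and $N$ a submodule of $V$. For $v \in N \cap K_P(V)$, apply Lemma \ref{doubling} with $B = P \vee \supp v$. The translates $\gamma v$ lie in $N$ and avoid $P$. So $N \cap K_P(V) = K_P(N)$. Together with Lemma \ref{lifting}, this shows that $K_P$ is exact, and hence so is $\Delta_P$.

For general $A$, apply this case and Proposition \ref{formal}(2) along a maximal chain of $[0, A]$. Finally, (\ref{ext}) holds because both functors of the adjoint pair are exact.
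\end{proof}

\begin{lemma} \label{restriction}
If $V$ is cuspidal, then its restriction to $G_C$ is cuspidal for every $C \in \LL$.
\end{lemma}

\begin{proof}
Let $Q$ be an atom over $C$. We claim that $V$ is spanned by vectors $w$ with $\supp w \wedge Q = 0$. Suppose that $\supp v \wedge Q$ lies above an atom $P$. Apply Lemma \ref{doubling} with $B = Q \vee \supp v$. The resulting translates satisfy $\supp(\gamma v) \wedge Q < \supp v \wedge Q$, so the claim follows by induction on the height.

For $w$ as in the claim, the modular law gives $(\supp w \vee C) \wedge Q = C$. So $w$ avoids $Q$ relative to $G_C$.
\end{proof}

\section{Cuspidal sheaves in non-defining characteristic}

In this section we determine the cuspidal modules. The characteristic enters through the following lemma, which says that vectors supported on distinct points of a geometry satisfy no essential linear relation.

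\begin{lemma} \label{independence}
Let $E$ be the vector space of a geometry over $0$, and suppose that its characteristic $p$ is invertible in $k$. Let $R \subseteq E$ be a finite subspace, and let $x_0, \dots, x_m \in E$ satisfy $x_0 \notin R$ and $x_0 \notin R + \F x_j$ for $j \geqslant 1$. Let $w_0, \dots, w_m$ be vectors of a $G$-module such that
\[
\supp w_j \leqslant \cl{R + \F x_j} \qquad \text{and} \qquad w_0 + \dots + w_m = 0.
\]
Then $\supp w_0 \leqslant \cl{R}$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m = 0$ being trivial. Choose a finite subspace $D$ of dimension at least three which contains $R$ and all $x_j$. Let $T$ be a hyperplane of $D$ which contains $R + \F x_m$ but not $x_0$.

Let $g$ be any shear for $(T, x_0)$ fixing $w_m$, and put $u = gx_0 - x_0 \notin D$. Then $gx_j \in x_j + \F u$, so $gw_j - w_j$ has support below $\cl{R + \F u + \F x_j}$. These differences add up to zero, and the last one vanishes. The induction hypothesis applies with $R + \F u$ in place of $R$, and gives
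\begin{equation} \label{difference}
\supp(gw_0 - w_0) \leqslant \cl{R + \F u}.
\end{equation}

Now construct a cube $g_1, \dots, g_{p+1}$ for $(T, x_0)$, and put $z_i = g_i w_0 - w_0$. By (\ref{difference}) we can require $g_i$ to fix $w_m$ and $z_1, \dots, z_{i-1}$. With $z_J = \sum_{i \in J} z_i$ we then have $g_J w_0 = w_0 + z_J$, so (\ref{cube}) gives
\begin{equation} \label{vertex}
\supp(w_0 + z_J) \leqslant \cl{R + \F(x_0 + u_J)}.
\end{equation}
Thus $\supp z_J$ is below $\cl{R + \F x_0 + \F u_J}$. By (\ref{difference}) it is also below $\cl{R + \sum_i \F u_i}$. Therefore
\begin{equation} \label{direction}
\supp z_J \leqslant \cl{R + \F u_J}.
\end{equation}

Put $z = z_1 + \dots + z_{p+1}$ and $s = u_1 + \dots + u_{p+1}$. Then $pz = \sum_i (z - z_i)$. Since $p$ is invertible in $k$, (\ref{direction}) shows that $\supp z$ is below both
\[
\cl{R + \F s} \qquad \text{and} \qquad \Big\langle R + \sum_i \F(s - u_i) \Big\rangle.
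\]
Consider a linear form which vanishes on $R$ and takes the value $1$ on each $u_i$. It takes the value $p = 0$ on each $s - u_i$, and the value $1$ on $s$. So the two subspaces intersect in $R$, and $\supp z \leqslant \cl{R}$. Finally, $w_0 = (w_0 + z) - z$, and (\ref{vertex}) yields
\[
\supp w_0 \leqslant \cl{R + \F(x_0 + s)} \wedge \cl{R + \F x_0} = \cl{R}. \qedhere
\]
\end{proof}

\begin{theorem} \label{cuspidal}
Suppose that the primes of $\pi(G)$ are invertible in $k$. Then every vector of a cuspidal $G$-module has a finite orbit. In particular, finitely generated cuspidal modules are small.
\end{theorem}

\begin{proof}
Suppose that a vector $v$ has support $P \neq 0$, and choose $C$ covered by $P$. Note that $\pi(G_C) \subseteq \pi(G)$. By Lemma \ref{restriction} we may replace $G$ by $G_C$, and so assume that $P$ is an atom. Lemma \ref{doubling} with $B = P$ gives a relation
\[
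v + v_1 + \dots + v_r = 0
\]
in which each $\supp v_j$ is an atom different from $P$.

Let $\Pi$ be the class of $P$, and let $w$ be the sum of those $v_j$ whose supports are not in $\Pi$. The relation also expresses $w$ as a sum of vectors with supports in $\Pi$. By independence of the classes, $\supp w = 0$. If $\Pi = \{P\}$, then $v = -w$, a contradiction. Otherwise $\Pi$ is a geometry. Apply Lemma \ref{independence} with $R = 0$ and $w_0 = v$, attaching the zero vector of $E$ to the term $w$. We get $\supp v = 0$, which is again a contradiction.
\end{proof}

\section{Finiteness and irreducible sheaves}

In this section we prove Theorems \ref{Theorem 1} and \ref{Theorem 2}.

\subsection{Local noetherianity}

In this subsection $k$ is noetherian and the primes of $\pi(G)$ are invertible in $k$. For a $G$-module $V$ put
\[
\Sigma(V) = \{A \in \LL \mid \Delta_A V \neq 0\}.
\]
This set is $G$-stable and downward closed, and it is empty only if $V = 0$. Each of its elements lies below the support of a translate of a generator of $V$. So it has finitely many orbits when $V$ is finitely generated.

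\begin{proposition} \label{devissage}
Let $V \neq 0$ be finitely generated, and let $A$ be maximal in $\Sigma(V)$. Then $M = \Delta_A V$ is small. If $W$ is the kernel or the cokernel of the unit $\eta: V \to I(A, M)$, then $\Sigma(W) \subseteq \Sigma(V) \setminus GA$.
\end{proposition}

\begin{proof}
The $G_A$-module $M$ is finitely generated. It is cuspidal by Proposition \ref{formal}(2), and hence small by Theorem \ref{cuspidal}. Proposition \ref{formal}(3) shows that $\Sigma(I(A, M)) \subseteq \Sigma(V)$ and that $\Delta_A \eta$ is an isomorphism. The conclusion now follows from Theorem \ref{exactness}.
\end{proof}

Let $\mathfrak{F}$ be the class of $G$-modules $V$ such that every $\Ext^i_G(V, -)$ commutes with filtered colimits. It has the \textit{two out of three property}: if two terms of a short exact sequence lie in $\mathfrak{F}$, then so does the third.

\begin{lemma} \label{FP}
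Standard modules lie in $\mathfrak{F}$. If $V$ is finitely generated and $V/N \in \mathfrak{F}$, then $N$ is finitely generated.
\end{lemma}

\begin{proof}
A small $G_A$-module $M$ is a module over a finite quotient $G_A/U$. It has a resolution by finitely generated free $k[G_A/U]$-modules. So $I(A, M)$ has a resolution by finite direct sums of copies of $k[G/U]$. The first assertion follows from Lemma \ref{coherent} and the first quadrant spectral sequence of this resolution.

For the second, write $V/N$ as the colimit of the modules $V/N'$ with $N' \subseteq N$ finitely generated. The identity of $V/N$ factors through some $V/N'$. Hence $N/N'$ is a direct summand of $V/N'$, and it is finitely generated.
\end{proof}

\begin{theorem} \label{noetherian}
Every finitely generated $G$-module is noetherian. Moreover, a class of $G$-modules which contains the standard modules and has the two out of three property contains all finitely generated modules.
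\end{theorem}

\begin{proof}
We show that each finitely generated $V$ lies in $\mathfrak{F}$, by induction on the number of orbits in $\Sigma(V)$. Let $V \neq 0$, and let $\eta$ be as in Proposition \ref{devissage}. The cokernel of $\eta$ is finitely generated, so it lies in $\mathfrak{F}$ by induction. Hence the image of $\eta$ lies in $\mathfrak{F}$. By Lemma \ref{FP} the kernel is finitely generated, so it too lies in $\mathfrak{F}$ by induction. Thus $V \in \mathfrak{F}$.

In particular $V/N \in \mathfrak{F}$ for every submodule $N$, so $N$ is finitely generated. The second assertion follows by the same induction.
\end{proof}

\subsection{Finite length and the classification}

In this subsection $k$ is a field.

\begin{theorem} \label{finite length}
If $\operatorname{char} k \notin \pi(G)$, then every finitely generated $G$-module has finite length. If $\operatorname{char} k \in \pi(G)$, then some $k\Omega^n$ is not artinian.
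\end{theorem}

\begin{proof}
Suppose that $\operatorname{char} k \notin \pi(G)$. By Theorem \ref{noetherian} it suffices to show that $W = k[G/U]$ is artinian. Let $A$ be the class of $U$, so that $W = I(A, k[G_A/U])$. We use induction on $h(A)$, for all groups satisfying the hypothesis at once. If $A = 0$, then $W$ is finite dimensional.

Let $P$ be an atom. By Proposition \ref{formal}(3), $\Delta_P W$ is the permutation module of $G_P$ on the set $\{x \in G/U \mid \supp x \geqslant P\}$. This set has finitely many orbits, and the supports of its elements have height $h(A) - 1$ in $\LL_{\geqslant P}$. So $\Delta_P W$ has finite length. It is nonzero for only finitely many orbits of atoms.

Let $N_1 \supseteq N_2 \supseteq \cdots$ be submodules of $W$. By exactness of the $\Delta_P$, there is $r$ such that $N_r/N_i$ is cuspidal for all $i \geqslant r$. Choose generators $v_1, \dots, v_s$ of $N_r$. By Theorem \ref{cuspidal}, the stabilizer of the image of $v_j$ in $N_r/N_i$ has finite index in $G$. It is one of the finitely many subgroups containing $G_{v_j}$. Hence $\dim N_r/N_i$ is bounded independently of $i$, and the chain stabilizes.

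Now suppose that $k$ has characteristic $p \in \pi(G)$. Let $E$ be the vector space of a geometry of characteristic $p$ over some $C$. Fix a two dimensional subspace $T$ and a vector $x \notin T$. Let $H$ be the open subgroup fixing $C$ and all points below $\cl{T}$. It acts linearly on $E$, with open stabilizers. Put $X = Hx$.

Let $\mathfrak{m}$ be the augmentation ideal of the group algebra $kE$ of the additive group of $E$. Then $\bigcap_n \mathfrak{m}^n = 0$. Indeed, $E$ retracts onto each finite subgroup, and the augmentation ideal of a finite $p$-group is nilpotent over $k$. On the other hand, a cube for $(T, x)$ gives a nonzero element
\[
[x] \prod_{i=1}^n (1 - [u_i]) = \sum_J (-1)^{|J|}\, [g_J x]
\]
of $kX \cap \mathfrak{m}^n$. So the $H$-module $kX$ is not artinian. Inducing to $G$, we see that $k[G/H_x]$ is not artinian. It is a subquotient of some $k\Omega^n$.
\end{proof}

\begin{theorem} \label{classification}
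Suppose that $\operatorname{char} k \notin \pi(G)$. Consider pairs $(A, \rho)$ with $A \in \LL$ and $\rho$ a finite dimensional irreducible $G_A$-module.
\begin{enumerate}
\item The socle $L(A, \rho)$ of $I(A, \rho)$ is irreducible, and $\Delta_A L(A, \rho) = \rho$.
\item Every irreducible $G$-module is isomorphic to $L(A, \rho)$ for a pair which is unique up to conjugation and isomorphism.
\item The composition factors of $I(A, \rho)/L(A, \rho)$ have the form $L(B, \sigma)$ with $B < A$.
\end{enumerate}
Consequently, the classes of the $I(A, \rho)$ form a basis of the Grothendieck group of finitely generated $G$-modules.
\end{theorem}

\begin{proof}
(1): Let $N$ be a nonzero submodule of $I(A, \rho)$. By exactness, $\Delta_A N$ is a submodule of $\Delta_A I(A, \rho) = \rho$. It is nonzero by adjunction, so it equals $\rho$. Hence $I(A, \rho)$ contains no direct sum of two nonzero submodules. Since it has finite length, its socle is irreducible.

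(2): Let $L$ be irreducible, and $A$ maximal in $\Sigma(L)$. By Proposition \ref{devissage}, $\Delta_A L$ has a finite dimensional irreducible quotient $\rho$. Adjunction gives a nonzero map $L \to I(A, \rho)$, so $L \cong L(A, \rho)$. For uniqueness, (1) and Proposition \ref{formal}(3) show that the maximal elements of $\Sigma(L(A, \rho))$ are the conjugates of $A$, and that $\rho$ is recovered by applying $\Delta_A$.

(3): The functor $\Delta_A$ kills $I(A, \rho)/L(A, \rho)$. So if $L(B, \sigma)$ is a composition factor of this quotient, then $B$ lies strictly below a conjugate of $A$.
\end{proof}

\section{Applications}

In this section we apply the previous results to injective sheaves and to sheaf cohomology. Both applications use one vanishing lemma.

Let $U' \subseteq U$ be open subgroups. A subset of $U/U'$ is \textit{definable} if its stabilizer is open. A \textit{mean} on $U/U'$ is a $U$-invariant, finitely additive, $k$-valued function on the definable subsets, of total mass $1$.

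\begin{lemma} \label{means}
Let $\mathscr{U}$ be a cofinal family of open subgroups, closed under conjugation and finite intersections. Suppose that $U/U'$ has a mean whenever $U' \subseteq U$ lie in $\mathscr{U}$. Then $H^i(U, M) = 0$ for all $U \in \mathscr{U}$, all $i > 0$, and all $k$-modules $M$ with trivial action.
\end{lemma}

\begin{proof}
The \v{C}ech complex of the covering $G/U' \to G/U$ consists of the $U$-invariant functions $(U/U')^{n+1} \to M$. Such a function takes finitely many values, and its level sets in the first variable are definable. Integration in the first variable is a contracting homotopy in positive degrees. These coverings are cofinal, and their fibre products are finite disjoint unions of sets $G/U''$ with $U'' \in \mathscr{U}$. Cartan's criterion \cite[Tag 03F9]{Stack} now gives the conclusion.
\end{proof}

\subsection{Injective sheaves}

Recall that $G$ is \textit{amenable} if every continuous action on a nonempty compact Hausdorff space has an invariant probability measure. This property passes to open subgroups. It holds if $G$ has a dense locally finite subgroup.

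\begin{proposition} \label{injectives}
Suppose that $G$ is amenable and $k$ is a field of characteristic $0$. Then the indecomposable injective $G$-modules are the $I(A, \rho)$ with $\rho$ irreducible. Every $k[G/U]$ is injective, and $L(A, \rho)$ has injective dimension at most $h(A)$.
\end{proposition}

\begin{proof}
The group $U$ acts continuously on the Stone space of the definable subsets of $U/U'$. An invariant measure, composed with a $\mathbb{Q}$-linear retraction $\mathbb{R} \to \mathbb{Q}$, gives a mean. So Lemma \ref{means} applies to the family of all open subgroups. Passing to a normal subgroup of finite index, we get $H^i(U, M) = 0$ for $i > 0$ and every small $U$-module $M$.

Let $M$ be a small $G$-module. For $i > 0$ we have
\[
\Ext^i_G(I(B, \sigma), M) = H^i(G_B, \Hom_k(\sigma, M)) = 0.
\]
By Theorem \ref{classification}(3) and induction on $h(B)$, also $\Ext^i_G(L(B, \sigma), M) = 0$ for all $i > 0$. Since finitely generated modules have finite length, Baer's criterion shows that $M$ is injective.

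Apply this to $G_A$. By (\ref{ext}), $I(A, \rho)$ is injective, so it is the injective hull of $L(A, \rho)$. Every nonzero module has an irreducible submodule, so there are no other indecomposable injectives. The module $k[G/U]$ is a finite direct sum of these by Maschke's theorem. The bound on the injective dimension follows from Theorem \ref{classification}(3) by induction.
\end{proof}

\subsection{Classical groups}

Fix a finite field of characteristic $p$ and one of the following kinds of finite dimensional spaces over it: alternating, hermitian, quadratic, or sums $A^+ \oplus A^-$ with a pairing between the summands. Degenerate forms are allowed. In the last case all subspaces and maps respect the decomposition.

Let $\Omega$ be the Fra\"iss\'e limit of these spaces, and $G = \Aut(\Omega)$. Thus $G$ is an infinite symplectic, unitary, orthogonal or general linear group. These structures have weak elimination of imaginaries \cite[Section 2.3]{CH}: every open subgroup lies between the pointwise stabilizer $G_{(A)}$ and the setwise stabilizer of a finite subspace $A$. Hence $\LL$ is the lattice of finite subspaces, $\pi(G) = \{p\}$, and small $G_A$-modules are modules over the finite isometry group $\Aut(A)$.

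The nondegenerate spaces of the first kind, with isometric embeddings, form the category $\SI$. Those of the last kind form the category $\VIC$.

\begin{proposition} \label{classical}
Let $k$ be a commutative noetherian ring in which $p$ is invertible.
\begin{enumerate}
\item If $k$ is a field, then finitely generated $G$-modules have finite length. The irreducible ones are parameterized by isomorphism classes of pairs consisting of a possibly degenerate finite space $A$ and an irreducible $k\Aut(A)$-module.
\item Let $\C$ be $\SI$ or $\VIC$, and $N$ a finitely generated $\C$-module. Then every $\mathrm{R}^i\mathcal{T}(N)$ is finitely generated, and $\mathrm{R}^i\mathcal{T}(N) = 0$ for $i \gg 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (1) is a case of Theorems \ref{finite length} and \ref{classification}.

For (2), we first check that Lemma \ref{means} applies to the subgroups $G_{(A)}$. For $A \subseteq B$, the set $G_{(A)}/G_{(B)}$ consists of the embeddings $B \to \Omega$ over $A$. Let $D \supseteq A$ be a finite subspace. The $G_{(D)}$-orbits of embeddings whose image meets $D$ only in $A$ correspond to the forms on $B \oplus_A D$ extending the given ones. These forms constitute a nonempty finite affine space over $\F_p$. Give these orbits equal masses of sum $1$, and give all other orbits mass $0$. When $D$ is enlarged, restriction of forms is a surjective affine map, so the masses are compatible. They lie in $\mathbb{Z}[1/p]$, and so define a mean.

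The category $\C$ is opposite to the orbit category on the cofinal family of subgroups $G_{(X)}$ with $X$ nondegenerate. For a $G$-module $V$, let $\mathscr{H}^i(V)$ be the $\C$-module $X \mapsto H^i(G_{(X)}, V)$. Consider the class of those $V$ for which all $\mathscr{H}^i(V)$ are finitely generated and almost all of them vanish. Finitely generated $\C$-modules are noetherian by \cite{PS}, so this class has the two out of three property.

We show that it contains $V = I(A, M)$. The restriction of $V$ to $G_{(X)}$ is a finite direct sum of standard modules of $G_{(X)}$, attached to subspaces $gA + X$. If $gA \not\subseteq X$, then the summand has no cohomology, by (\ref{ext}) applied to the trivial module $k$. If $gA \subseteq X$, then the summand is $gM$ with trivial action, and Lemma \ref{means} applies. Thus $\mathscr{H}^i(V) = 0$ for $i > 0$, and
\[
\mathscr{H}^0(V)(X) = \bigoplus_{gA \subseteq X} gM.
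\]
This $\C$-module is finitely generated, since each such $gA$ lies in a nondegenerate subspace of $X$ of dimension at most $2 \dim A$. By Theorem \ref{noetherian}, the class contains all finitely generated $G$-modules.

Now let $V$ correspond to the sheafification of $N$. The kernel and cokernel of $N \to \mathscr{H}^0(V)$ are finitely generated torsion modules. Such a module vanishes on all spaces of large dimension, and has an injective resolution by modules with the same property. So it is $\mathcal{T}$-acyclic. By \cite[Theorem 4.2 and Corollary 4.6]{DLL}, a sheaf is killed by $\mathcal{T}$ and $\mathrm{R}^1\mathcal{T}$, and $\mathrm{R}^{i+1}\mathcal{T}$ computes its $i$-th sheaf cohomology for $i \geqslant 1$. It follows that $\mathcal{T}(N)$ and $\mathrm{R}^1\mathcal{T}(N)$ are the above kernel and cokernel, and that $\mathrm{R}^{i+1}\mathcal{T}(N) \cong \mathscr{H}^i(V)$ for $i \geqslant 1$. This proves (2).
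\end{proof}

\end{document}
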